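\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{algo}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Pcal}{\mathcal P}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Asymptotic Normality for Low-Rank Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the central limit theorem of Chernozhukov, Hansen, Liao and Zhu for linear functionals of an approximately low-rank matrix. Their estimator follows a nuclear-norm penalized regression with two least squares steps. We write both steps in a basis obtained by a weighted projection, where the estimation errors obey exact identities and no rotation matrix has to be tracked. We bound the penalized estimator by a single argument for all three of their designs, without restricted strong convexity or singular vector perturbation theory. The proof retains their rate conditions and covers growing rank, noise with four moments, and both sparse and dense functionals.
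\end{abstract}

\maketitle

\section{Introduction}

We revisit inference in the model
$$
Y=X\circ\Theta+\mathcal E,
$$
where $X$ and $Y$ are observed $n\times p$ matrices, $\mathcal E$ is noise, $\circ$ is the entrywise product, and $\Theta$ is close to a matrix of low rank $J$. \cite{CHLZ}, henceforth CHLZ, estimate $\Theta$ by nuclear-norm penalization on half of the rows, and then run one regression for each remaining row and one for each column. Their main result, Theorem 4.1, states that the resulting estimator of a linear combination of a row of $\Theta$ is asymptotically normal. It allows a growing rank, an approximation error, and strongly dependent entries of $X$.

Our contribution is a short and self-contained proof of this theorem. It rests on two observations.

The first is that the final estimator depends on the initial singular vectors only through their span. In the proof we may therefore choose any basis of that span, even an infeasible one. We choose a weighted projection of the true singular vectors. The first-order effect of regularization then vanishes by the normal equations of the projection, and each least squares step has a one-line error formula. Three remainders are left, and elementary moment bounds control them.

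The second is that all three designs in CHLZ have the form $x_{kj}^2=\bar w_j+S_{kj}$, where the matrix $S$ has small operator norm. One inequality for Hadamard products then yields a Frobenius bound for the penalized estimator in all three cases. The least squares analysis needs no other bound on that estimator.

We prove the theorem under the assumptions of CHLZ, read with three conventions that their statement leaves implicit. These are listed in Section \ref{sec:norm}. We use none of their lemmas. Beyond linear algebra and Lyapunov's theorem, the only results we import are Lata{\l}a's bound for the norm of a random matrix and the Efron--Stein inequality.

\medskip
\noindent\textbf{The literature}
\medskip

The estimator is due to CHLZ, as is the insight that regularization bias lies along the true factor space and cancels in the product of the factors; see also \cite{CHLZ18}. Their proof passes through restricted strong convexity and separate expansions of the two estimated factors. It takes about twelve pages of their supplement, which also has a fifteen-page appendix of technical lemmas. Our choice of basis is an exact version of their rotation argument. \cite{CKL} remove the sample splitting for a closely related estimator, using auxiliary leave-one-out iterations and sub-Gaussian noise. Other routes to inference include explicit debiasing \citep{CFMY,XY} and leave-one-out analysis of gradient descent \citep{HG}. Those papers treat different estimators under random sampling.

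Several of our tools are borrowed. The freedom to change basis between least squares steps is used in the analysis of alternating minimization by \cite{JNS}. \cite{CL} use regressions on split data to turn Frobenius consistency into entrywise consistency. Our bound for the penalized estimator adapts the dual certificate method of \cite{CR} and \cite{CP}, in the inexact form of \cite{Gross}; here the certificate also carries part of the noise. Controlling a sampling pattern through an operator norm follows \cite{BJ}, and the Hadamard product inequality goes back to \cite{Schur}.

We write $\|A\|$, $\|A\|_F$ and $\|A\|_*$ for the operator, Frobenius and nuclear norms, $\|A\|_{\max}$ for the largest absolute entry, $\|A\|_{2,\infty}$ for the largest Euclidean norm of a row, and $\psi_l(A)$ for the $l$th largest singular value. Put $\langle A,B\rangle=\tr(A'B)$, $N=\max(n,p)$ and $q=\min(n,p)$. Limits are taken as $n,p\to\infty$. The positive constants $c,C$ may change between occurrences, and ``w.p.a.1'' means with probability approaching one.

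\section{Estimation Procedure}

\subsection{Spiked low-rank matrices}
The observations are $y_{kj}=x_{kj}\theta_{kj}+\varepsilon_{kj}$ for $k\le n$ and $j\le p$. The random matrix $\Theta$ has a decomposition, determined by $\Theta$,
$$
\Theta=\Theta_0+R,\qquad \Theta_0=UDV'=\Gamma V',\qquad \Gamma=UD,
$$
where $\Theta_0$ has known rank $J$ and $UDV'$ is its thin singular value decomposition. The rows of $\Theta,R,U,\Gamma,V$, written as column vectors, are $\theta_k,r_k,u_k,\gamma_k,v_j$. Put $r=\|R\|_{\max}$. The target is $\theta_i'g$, for a fixed row $i$ and a nonrandom $g\in\mathbb R^p$.

\subsection{The estimator}

\begin{algo}[CHLZ]\label{alg}
Divide the rows other than $i$ into sets $\Ical$ and $\Ical^c$, independently of the data, with $|\Ical|=\lfloor(n-1)/2\rfloor$.
\begin{description}
\item[Step 1] Using the rows in $\Ical$, compute
$$
\widetilde\Theta\in\arg\min_{\|A\|_{\max}\le M}\ \|Y_\Ical-X_\Ical\circ A\|_F^2+\nu\|A\|_* .
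$$
Let $\widetilde V=(\widetilde v_1,\dots,\widetilde v_p)'$ hold its leading $J$ right singular vectors.
\item[Step 2] With $\Scal=\Ical^c\cup\{i\}$, compute for $k\in\Scal$ and then for $j\le p$
$$
\widehat\gamma_k=\arg\min_\gamma\sum_{j\le p}(y_{kj}-x_{kj}\gamma'\widetilde v_j)^2,\qquad
\widehat v_j=\arg\min_v\sum_{k\in\Scal}(y_{kj}-x_{kj}\widehat\gamma_k'v)^2 .
$$
\item[Step 3] Repeat with $\Ical$ and $\Ical^c$ interchanged. Let $\widehat\theta_{ij}$ be the average of the two values of $\widehat\gamma_i'\widehat v_j$.
\end{description}
\end{algo}

We condition on the split throughout. The regressions involve $X$ and $\mathcal E$ through
$$
w_{kj}=x_{kj}^2,\qquad \xi_{kj}=x_{kj}\varepsilon_{kj}.
$$
Subscripts will denote rows and superscripts columns. Thus $\xi_k$ and $\xi^j$ are row $k$ and column $j$ of $(\xi_{kj})$, while $W_k$ and $W^j$ are the diagonal matrices formed from row $k$ and column $j$ of $(w_{kj})$.

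\section{Discussion}

\subsection{Choice of basis}\label{sec:basis}
Replacing $\widetilde V$ by $\widetilde VH$, with $H$ invertible, changes $\widehat\gamma_k$ to $H^{-1}\widehat\gamma_k$ and $\widehat v_j$ to $H'\widehat v_j$. Their product is unchanged. Given positive weights $\bar W=\mathrm{diag}(\bar w_1,\dots,\bar w_p)$, define
\begin{equation}\label{eq:basis}
\check V=\Pi V,\qquad \Pi=\widetilde V(\widetilde V'\bar W\widetilde V)^{-1}\widetilde V'\bar W,
\qquad\text{so that}\qquad \check V'\bar W(V-\check V)=0 .
\end{equation}
If $\check V$ has rank $J$, we may run Step 2 with $\check V$ in place of $\widetilde V$. From now on $\widehat\gamma_k$ and $\widehat v_j$ refer to this basis. We derive their errors assuming that the matrices inverted below are nonsingular; Appendix \ref{app:B} shows that this holds w.p.a.1.

Put $S_k=W_k-\bar W$, $\eta_k=(V-\check V)\gamma_k$ and $K_k=\check V(\check V'W_k\check V)^{-1}$. The row regression gives
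$$
\widehat\gamma_k=K_k'(W_kV\gamma_k+W_kr_k+\xi_k).
$$
Substitute $V\gamma_k=\check V\gamma_k+\eta_k$. Since $K_k'W_k\check V=I$, and $K_k'\bar W\eta_k=0$ by \eqref{eq:basis},
\begin{equation}\label{eq:row}
z_k:=\widehat\gamma_k-\gamma_k=K_k'\xi_k+\beta_k,\qquad \beta_k:=K_k'(S_k\eta_k+W_kr_k).
\end{equation}
The first-step error $\eta_k$ thus enters the bias $\beta_k$ only through its product with $S_k$. If $x_{kj}^2$ does not depend on $k$, we can take $S_k=0$ and that product disappears.

For the column regression, restrict all matrices and columns to the rows in $\Scal$, and let $Z=\widehat\Gamma-\Gamma$. Then
$$
\widehat v_j=(\widehat\Gamma'W^j\widehat\Gamma)^{-1}\widehat\Gamma'(W^j\Gamma v_j+W^jr^j+\xi^j).
$$
Substituting $\Gamma=\widehat\Gamma-Z$ gives
\begin{equation}\label{eq:col}
\widehat\gamma_i'\widehat v_j-\theta_{ij}
=z_i'v_j-r_{ij}+\widehat\gamma_i'(\widehat\Gamma'W^j\widehat\Gamma)^{-1}\widehat\Gamma'\,(\xi^j-W^jZv_j+W^jr^j).
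\end{equation}
The terms $z_i'v_j$ and $\xi^j$ produce the two components of the asymptotic variance.

\subsection{The initial estimator}
Frobenius bounds for $\widetilde\Theta$ are usually derived from curvature of the squared loss on nearly low-rank matrices, as in \cite{Klopp}. For dependent designs this curvature can be absent. Take $n=p$, let $\Theta$ be the matrix of ones, and leave an $(n/2)\times m$ block unobserved, with $1\ll m\ll n$. The assumptions below permit this. The indicator $\Delta$ of the block is bounded, has rank one, and satisfies $X\circ\Delta=0$, although $\|\Delta\|_F^2\gg n$. Only the penalty can exclude such an error. Appendix \ref{app:A} therefore uses the subgradient of the penalty directly, and needs curvature only on the tangent space at $\Theta_0$.

\section{Asymptotic Results}

\subsection{Asymptotic normality}\label{sec:norm}
The six assumptions below are Assumptions 4.1--4.6 of the arXiv version of CHLZ. The first two concern the functional and the noise.

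\begin{assumption}[Weights]\label{a:g}
We have $c<\sqrt p\,\|V'g\|\le C$ and $\|g\|<C$. Either $g$ is sparse, with $O(1)$ nonzero entries, or it is dense, with $\max_j|g_j|<C/p$.
\end{assumption}

\begin{assumption}[Noise]\label{a:noise}
Given $(\Theta,X)$, the $\varepsilon_{kj}$ are independent, with mean zero and fourth moments at most $C$. Either all their conditional variances exceed $c$, or $\varepsilon_{kj}=x_{kj}\varepsilon^*_{kj}$ and all conditional variances of the $\varepsilon^*_{kj}$ exceed $c$.
\end{assumption}

The next assumption lists the three designs. The quantities $\psi$, $b$ and $d$ are those of Assumption \ref{a:signal}.

\begin{assumption}[Design]\label{a:x}
The matrix $X$ is independent of $\Theta$, $\|X\|_{\max}<C$, and one of the following holds.
\begin{description}
\item[a] $w_{kj}$ does not depend on $k$.
\item[b] The $w_{kj}$ are independent, and $\E w_{kj}$ does not depend on $k$.
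\item[c] $x_{kj}\in\{0,1\}$, and for some $\bar{\mathcal B}\subseteq\{1,\dots,p\}$ the sets $\mathcal B_k=\{j:x_{kj}=1\}$ satisfy
$$
m_0:=\max_k|\bar{\mathcal B}\vartriangle\mathcal B_k|=o_P(d_{n,p}),\qquad
d_{n,p}=\frac{\min\{n,p,\psi\}\,p}{(n+p)J+\|R\|_*^2}\,J^{-(2+d+2b)} .
$$
\end{description}
\end{assumption}

\begin{assumption}[Incoherence]\label{a:inc}
$\E\|U\|_{2,\infty}^2=O(J/n)$ and $\E\|V\|_{2,\infty}^2=O(J/p)$.
\end{assumption}

For a set $\mathcal A$ of rows, let $G_{j,\mathcal A}=\sum_{k\in\mathcal A}w_{kj}u_ku_k'$. We write $G_j$ when $\mathcal A$ contains all rows.

\begin{assumption}[Moments]\label{a:mom}
For some symmetric matrices $A_k,B_j$ with eigenvalues in $[c,C]$, and for each of $\mathcal A=\{1,\dots,n\},\Ical,\Ical^c$,
$$
\max_k\|V'W_kV-A_k\|+\max_j\Big\|\frac n{|\mathcal A|}G_{j,\mathcal A}-B_j\Big\|=o_P(J^{-1/2}).
$$
\end{assumption}

\begin{assumption}[Signal]\label{a:signal}
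For some constants $b,d\ge0$ and a sequence $\psi=\psi_{np}$:

(i) $\psi\le\psi_J(\Theta_0)$, $\psi_1(\Theta_0)=O_P(J^b\psi)$, and
$$n^{-1/2}pJ^{7/2+2d+5b}+N^{3/4}J^{5/4+d+2b}=o(\psi);$$

(ii) w.p.a.1, $\psi_l(\Theta_0)-\psi_{l+1}(\Theta_0)\ge c\psi J^{-d}$ for all $l\le J$;

(iii) $J^{3+2d+6b}=o(\min\{\sqrt p,\sqrt n,p/\sqrt n\})$;

(iv) $r^2N^2J^{3+4b}=o(1)$.
\end{assumption}

We read these assumptions with the following conventions.
\begin{enumerate}
\item[(C1)] The truth lies in the parameter space, $\|\Theta\|_{\max}\le M$, and $\nu=O(\sqrt{n+p})$. CHLZ display only a lower bound on $\nu$. An upper bound is needed because a very large $\nu$ gives $\widetilde\Theta=0$.
\item[(C2)] In design \textbf b, the rows of $(X,\mathcal E)$ are independent given $\Theta$. CHLZ maintain independence across rows when they justify sample splitting in their Sections 2.2 and 3.3.
\item[(C3)] The matrices $A_k$ are nonrandom or depend only on $\Theta$. This serves only to identify the matrix $\bar B$ below. Without it, our proof gives the theorem with $V'W_iV$ in place of $\bar B$.
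\end{enumerate}

\begin{theorem}[CHLZ, Theorem 4.1]\label{thm}
Let Assumptions \ref{a:g}--\ref{a:signal} hold with (C1)--(C3), and let $\nu\ge C_0\sqrt{n+p}$. Here $C_0$ depends only on the bounds for $|x_{kj}|$ and for the fourth moments of the noise. Then
$$
\frac{\widehat\theta_i'g-\theta_i'g}{\sqrt{s_{np,1}^2+s_{np,2}^2}}\to^d N(0,1),
$$
where
$$
s_{np,1}^2=\sum_{j\le p}\sum_{k\le n}\sigma_{kj}^2\,g_j^2\,(\gamma_i'L_j^{-1}\gamma_k)^2,\qquad
s_{np,2}^2=\sum_{j\le p}\sigma_{ij}^2\,(v_j'\bar B^{-1}V'g)^2,
$$
with $\sigma_{kj}^2=x_{kj}^2\Var(\varepsilon_{kj}|\Theta,X)$, $L_j=\sum_{k\le n}x_{kj}^2\gamma_k\gamma_k'$ and $\bar B=\sum_{j\le p}(\E x_{ij}^2)v_jv_j'$.
\end{theorem}

\subsection{The role of the assumptions}
The following lemma collects what the proof takes from Assumptions \ref{a:x}--\ref{a:signal}. In particular, it reduces the three designs to a common form.

\begin{lemma}\label{lem:use}
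(i) We have $\|U\|_{2,\infty}^2=O_P(J/n)$ and $\|V\|_{2,\infty}^2=O_P(J/p)$. W.p.a.1, all $V'W_kV$ and $G_j$ have eigenvalues in $[c,C]$. For $\mathcal A=\Ical$ and $\mathcal A=\Ical^c$,
$$\max_j\|2G_{j,\mathcal A}-G_j\|+\|V'W_iV-\bar B\|=o_P(1).$$

(ii) We can write $w_{kj}=\bar w_j+S_{kj}$, with all $\bar w_j\in[c,C]$ w.p.a.1. In design \textbf b, $\bar w_j=\E w_{kj}$, and we set $m=1$. In designs \textbf a and \textbf c, every row of $S$ has at most $m$ nonzero entries, for some $m\ge1$ depending on $X$. In all cases $\|S\|^2=O_P(mN)$.

(iii) With this $m$,
\begin{equation}\label{eq:rates}
J^4mN=o_P(pq),\quad J^5N^2=o(q\psi^2),\quad (JN)^{3/2}=o(\psi^2),\quad JNr^2=o_P(1).
\end{equation}
In particular $J^4m=o_P(q)$ and $J^5N=o(\psi^2)$.
\end{lemma}

\begin{remark}
The eigengap condition and the upper bound on $\psi_1(\Theta_0)$ are used only to obtain the first rate in \eqref{eq:rates} for design \textbf c. In designs \textbf a and \textbf b both can be dropped, and one may take $b=d=0$ in the remaining conditions.
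\end{remark}

\appendix

\section{Frobenius-Norm Convergence}\label{app:A}

\subsection{Preliminaries}
We use two probabilistic facts about an $n\times p$ matrix $A$ with independent mean-zero entries. First, \cite{Latala} proves, with a universal constant $C$, that
\begin{equation}\label{eq:latala}
\E\|A\|\le C\Big[\max_k\Big(\sum_j\E A_{kj}^2\Big)^{1/2}+\max_j\Big(\sum_k\E A_{kj}^2\Big)^{1/2}+\Big(\sum_{k,j}\E A_{kj}^4\Big)^{1/4}\Big].
\end{equation}
This is $O(\sqrt N)$ when the fourth moments are bounded. Second, the Efron--Stein inequality \citep[Theorem 3.1]{BLM} states that $\Var f\le\sum_l\E(f-f^{(l)})_+^2$, where $f$ is a square-integrable function of independent variables and $f^{(l)}$ is obtained by resampling the $l$th variable. Suppose $\|A\|_{\max}\le\tau$, and let $x,y$ be leading unit singular vectors of $A$. Resampling $A_{kj}$ lowers $\|A\|$ by at most $2\tau|x_ky_j|$. Hence
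\begin{equation}\label{eq:ES}
\Var\|A\|\le4\tau^2 .
\end{equation}

For any matrix $S$ and any vectors $f_k,h_j$ of a common length, the inequality $|\tr(F'SH)|\le\|S\|\|F\|_F\|H\|_F$ reads
\begin{equation}\label{eq:had1}
\Big|\sum_{k,j}S_{kj}f_k'h_j\Big|\le\|S\|\Big(\sum_k\|f_k\|^2\Big)^{1/2}\Big(\sum_j\|h_j\|^2\Big)^{1/2}.
\end{equation}
Let $A,B$ have rows $a_k,b_j$. Taking $f_k=x_ka_k$ and $h_j=y_jb_j$ for unit vectors $x,y$ gives Schur's inequality
\begin{equation}\label{eq:had2}
\|S\circ(AB')\|\le\|S\|\,\|A\|_{2,\infty}\|B\|_{2,\infty}.
\end{equation}

We pass from conditional moment bounds to $O_P$ bounds by Markov's inequality without further comment. Bounds with constants $c,C$ are understood to hold w.p.a.1.

\begin{proof}[Proof of Lemma \ref{lem:use}]
(i) All claims except the one about $\bar B$ are immediate from Assumptions \ref{a:inc} and \ref{a:mom}. Since $\bar B=\E[V'W_iV|\Theta]$, convention (C3) and bounded convergence give $\E\|\bar B-A_i\|\le\E\|V'W_iV-A_i\|\to0$.

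(ii) In design \textbf a, take $\bar w_j=w_{1j}$, $S=0$ and $m=1$. Then $G_j=\bar w_jI$, so $\bar w_j\ge c$. In design \textbf b, $J\bar w_j=\E\,\tr\,G_j\ge cJ$ for large $n,p$, and $\|S\|=O_P(\sqrt N)$ by \eqref{eq:latala}. In design \textbf c, take $\bar w_j=1$ and $m=1+\max_k|\mathcal B_k^c|$, so that $\|S\|^2\le\|S\|_F^2\le nm$. Since
$$
cJ|\bar{\mathcal B}^c|\le\sum_{j\notin\bar{\mathcal B}}\tr\,G_j=\sum_k\|u_k\|^2\,|\mathcal B_k\setminus\bar{\mathcal B}|\le Jm_0,
$$
we also have $m\le1+m_0+|\bar{\mathcal B}^c|\le1+Cm_0$.

(iii) As $\min\{n,p^2/n\}=pq/N$, Assumption \ref{a:signal}(iii) gives $J^6N=o(pq)$. This proves the first rate when $m=1$. Summing the eigengaps gives $cJ^{1-d}\psi\le\psi_1(\Theta_0)=O_P(J^b\psi)$, so $J=O(J^{b+d})$. Therefore
$$d_{n,p}\le pqN^{-1}J^{-3-d-2b}=O(pqN^{-1}J^{-4}),$$
which proves the first rate in design \textbf c. Assumption \ref{a:signal}(i) gives $J^7p^2/n+J^{5/2}N^{3/2}=o(\psi^2)$. This proves the third rate, and the second when $p\ge n$. When $n>p$, write $J^5n^2/p=(J^{5/2}n^{3/2})(J^{5/2}\sqrt n/p)$ and use Assumption \ref{a:signal}(iii). The last rate follows from Assumption \ref{a:signal}(iv).
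\end{proof}

\subsection{Convergence of $\widetilde V$}

\begin{lemma}\label{lem:first}
With $P=\widetilde V\widetilde V'$, we have $\|(I-P)VD\|_F=O_P(J\sqrt N)$.
\end{lemma}

\begin{proof}
Multiplying $\Theta_0$ by $M/(M+r)\to^P1$ at most doubles $r$, so we may assume $\|\Theta_0\|_{\max}\le M$. In this proof all matrices are restricted to the rows in $\Ical$, and all moments are conditional on $(\Theta,X)$.

By Lemma \ref{lem:use}(i), $U_\Ical'U_\Ical\succeq cG_{j,\Ical}\succeq cI$. Hence $\bar U=U_\Ical(U_\Ical'U_\Ical)^{-1/2}$ has orthonormal columns and satisfies $\|\bar U\|_{2,\infty}^2=O_P(J/n)$ and $\bar U'W^j\bar U\succeq cI$. Moreover,
\begin{equation}\label{eq:small}
\|S\|\,\|\bar U\|_{2,\infty}\|V\|_{2,\infty}=O_P(J\sqrt{m/q})=o_P(1/J).
\end{equation}
Let $\Pcal(A)=A-(I-\bar U\bar U')A(I-VV')$ be the orthogonal projection onto the tangent space at $\Theta_0$. Its values have rank at most $2J$. Put
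$$
\Delta=\widetilde\Theta-\Theta_0,\qquad\Delta_\perp=\Delta-\Pcal(\Delta),\qquad
\rho=\|X\circ\Delta\|_F,\qquad\rho_\perp=\|\Delta_\perp\|_* .
$$

\emph{Step 1: $\rho$ and $\rho_\perp$ control $\Delta$.} Write $\Pcal(\Delta)=\bar UA'+BV'$ with $\bar U'B=0$, and let $a_j,b_k$ be the rows of $A,B$. Then $\|\Pcal(\Delta)\|_F^2=\|A\|_F^2+\|B\|_F^2$, and
$$
\|X\circ\Pcal(\Delta)\|_F^2=\sum_ja_j'\bar U'W^j\bar Ua_j+\sum_kb_k'V'W_kVb_k+2\sum_{k,j}w_{kj}(\bar u_k'a_j)(b_k'v_j).
$$
The first two sums total at least $c\|\Pcal(\Delta)\|_F^2$. In the third we may replace $w_{kj}$ by $S_{kj}$, because $\bar U'B=0$. By \eqref{eq:had1} with $f_k=\bar u_k\otimes b_k$ and $h_j=a_j\otimes v_j$, and by \eqref{eq:small}, that sum is $o_P(1)\|A\|_F\|B\|_F$. Thus $\|\Pcal(\Delta)\|_F\le C\|X\circ\Pcal(\Delta)\|_F\le C(\rho+\rho_\perp)$, and so
\begin{equation}\label{eq:control}
\|\Delta\|_F\le C(\rho+\rho_\perp),\qquad\|\Delta\|_*\le C\sqrt J(\rho+\rho_\perp).
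\end{equation}

\emph{Step 2: truncation.} Fix $t>0$. Let $\mathcal E^\flat$ have as entries the centered versions of $\varepsilon_{kj}1\{|\varepsilon_{kj}|\le t\sqrt N\}$, and put
$$\Xi=X\circ\mathcal E^\flat,\qquad F=X\circ R+\mathcal E-\mathcal E^\flat .$$
The fourth moment bound gives $\E\|\mathcal E-\mathcal E^\flat\|_F^2\le Cnp/(t^2N)$, so $\|F\|_F=O_P(\sqrt N)$. By \eqref{eq:latala} and \eqref{eq:ES}, $\E\|\Xi\|\le C\sqrt N$ and $\Var\|\Xi\|\le Ct^2N$, with $C$ free of $t$. Hence, for a suitable $C_0$, the event $\Omega=\{\|\Xi\|\le\nu/4\}$ has probability at least $1-Ct^2$.

\emph{Step 3: the basic inequality.} The polar factor of $\Theta_0$ is $\bar UOV'$ for an orthogonal matrix $O$. Its sum with the polar factor of $\Delta_\perp$ has operator norm one. Pairing this sum with $\widetilde\Theta$ gives
$$\|\widetilde\Theta\|_*\ge\|\Theta_0\|_*+\langle\bar UOV',\Delta\rangle+\rho_\perp .$$
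Comparing the objective at $\widetilde\Theta$ and at $\Theta_0$ gives
$$\rho^2\le2\|F\|_F\,\rho+2\langle\Xi,\Delta\rangle+\nu(\|\Theta_0\|_*-\|\widetilde\Theta\|_*).$$
On $\Omega$ we have $2\langle\Xi,\Delta_\perp\rangle\le\nu\rho_\perp/2$. Therefore
$$
\rho^2+\frac\nu2\rho_\perp\le2\|F\|_F\,\rho+\langle H,\Delta\rangle,\qquad H:=2\Pcal(\Xi)-\nu\bar UOV',
$$
and $\|H\|_F=O_P(\sqrt{JN})$. Split $H$ entrywise using $1=(w_{kj}-S_{kj})/\bar w_j$. This gives
\begin{equation}\label{eq:basic}
\rho^2+\frac\nu2\rho_\perp\le C(\|F\|_F+\|H\|_F)\rho+C\|S\circ H\|\,\|\Delta\|_* .
\end{equation}

\emph{Step 4: $\|S\circ H\|=o_P(\sqrt{N/J})$.} We have $H=2\bar U\bar U'\Xi+2\Xi VV'+\bar UH_0V'$ with $\|H_0\|=O_P(\sqrt N)$. The last term contributes $o_P(\sqrt N/J)$, by \eqref{eq:had2} and \eqref{eq:small}.

Let $S^j$ be the diagonal matrix formed from column $j$ of $S$. The columns $\mu_j=S^j\bar U\bar U'\Xi^j$ of $S\circ(\bar U\bar U'\Xi)$ are independent. They satisfy $\E\|\mu_j\|^4\le C\E\|\bar U'\Xi^j\|^4\le CJ^2$, and
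$$
\sum_j\E\mu_j\mu_j'\preceq C\sum_jS^j\bar U\bar U'S^j=C(SS')\circ(\bar U\bar U').
$$
By independence, $\E\|\sum_j(\mu_j\mu_j'-\E\mu_j\mu_j')\|_F^2\le CpJ^2$. Together with \eqref{eq:had2}, this yields
$$
\|S\circ(\bar U\bar U'\Xi)\|^2=\Big\|\sum_j\mu_j\mu_j'\Big\|=O_P\big(\|S\|^2J/n+J\sqrt p\big).
$$
The transposed argument gives $\|S\circ(\Xi VV')\|^2=O_P(\|S\|^2J/p+J\sqrt n)$. Both bounds are $O_P(mNJ/q+J\sqrt N)$, which is $o_P(N/J)$ because $J^4m=o_P(q)$.

\emph{Step 5: conclusion.} By \eqref{eq:control} and Step 4, the last term of \eqref{eq:basic} is $o_P(\nu)(\rho+\rho_\perp)$. Thus on $\Omega$, w.p.a.1,
$$\rho^2+\nu\rho_\perp/4\le O_P(\sqrt{JN})\,\rho .$$
It follows that $\rho=O_P(\sqrt{JN})$ and $\rho_\perp=O_P(J\sqrt N)$ on $\Omega$. Since $t$ is arbitrary, \eqref{eq:control} gives $\|\Delta\|_F=O_P(J\sqrt N)$. Finally, $\widetilde\Theta P$ is a best rank-$J$ approximation of $\widetilde\Theta$, so $\|\widetilde\Theta(I-P)\|_F\le\|\Delta\|_F$. Hence
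$$
c\|DV'(I-P)\|_F\le\|\Theta_0(I-P)\|_F\le2\|\Delta\|_F.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{app:B}

We use the notation of Section \ref{sec:basis}, with the weights $\bar w_j$ of Lemma \ref{lem:use}. Let $\Fcal$ be generated by $(\Theta,X,\mathcal E_\Ical)$. Then $K_k$ and $\beta_k$ are $\Fcal$-measurable. Given $\Fcal$, the variables $\xi_{kj}$ with $k\in\Scal$ are independent and centered, with variances $\sigma_{kj}^2$ and bounded fourth moments. The scale of the estimation error will be
$$
\omega=\|g\|\|u_i\|+\|V'g\|\ge cp^{-1/2}.
$$
Note that $\|g\|_1\le C$ for both sparse and dense $g$.

\subsection{Convergence of $\widehat\Gamma$}

\begin{lemma}\label{lem:row}
(i) We have $\max_k\|K_k-V(V'W_kV)^{-1}\|=o_P(1)$, so that $\max_k\|K_k\|\le C$, and
$$\kappa:=\max_k\|K_k\|_{2,\infty}=O_P\big(\sqrt{J/p}+J\sqrt N/\psi\big).$$

(ii) We have $\|\beta_i\|=o_P(1)$ and $\sum_{k\in\Scal}\|\beta_k\|^2=o_P(q/J)$. Consequently $\|z_i\|=O_P(\sqrt J)$ and $\|Z\|_F=O_P(\sqrt{nJ})$.
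\end{lemma}

\begin{proof}
(i) Since $V-\check V=(I-\Pi)(I-P)V$ and $\|\Pi\|\le C$, Lemma \ref{lem:first} gives
$$
\delta:=\|(V-\check V)D\|_F=O_P(J\sqrt N),\qquad\|V-\check V\|\le\delta/\psi=o_P(1).
$$
So $\check V$ has rank $J$ and $\max_k\|\check V'W_k\check V-V'W_kV\|=o_P(1)$. The claims follow from Lemma \ref{lem:use}(i) and $\|\check V\|_{2,\infty}\le\|V\|_{2,\infty}+\delta/\psi$.

(ii) By \eqref{eq:row},
$$\|\beta_k\|\le C\big(\|V'S_k\eta_k\|+(\delta/\psi)\|\eta_k\|+\sqrt p\,r\big).$$
In designs \textbf a and \textbf c, $S_k$ has at most $m$ nonzero entries, so
$$\|V'S_k\eta_k\|^2\le Cm\|V\|_{2,\infty}^2\|\eta_k\|^2 .$$
In design \textbf b, the same bound holds in expectation given $(\Theta,X_\Ical,\mathcal E_\Ical)$. Indeed, these variables determine $\eta_k$, and by (C2) the diagonal entries of $S_k$ remain independent and centered given them.

Now $\eta_k=(V-\check V)Du_k$, so $\sum_k\|\eta_k\|^2\le\delta^2$ and $\|\eta_i\|^2=O_P(\delta^2J/n)$. By \eqref{eq:rates},
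$$
\Big(\frac{mJ}p+\frac{\delta^2}{\psi^2}\Big)\delta^2+npr^2=O_P\Big(\frac{mJ^3N}p+\frac{J^4N^2}{\psi^2}+qNr^2\Big)=o_P(q/J).
$$
This bounds $\sum_k\|\beta_k\|^2$, and the same quantity multiplied by $J/n$ bounds $\|\beta_i\|^2$. The last two claims follow from $\E[\|K_k'\xi_k\|^2|\Fcal]\le C\|K_k\|_F^2\le CJ$.
\end{proof}

\subsection{Expansion of $\widehat\gamma_i'\widehat v_j$}
In this subsection $U$, $\widehat\Gamma$ and all columns are restricted to the rows in $\Scal$. Since $u_i=o_P(1)$, Lemma \ref{lem:use}(i) also gives $\max_j\|2G_{j,\Scal}-G_j\|=o_P(1)$. Put $\alpha_j=G_{j,\Scal}^{-1}u_i$.

\begin{lemma}\label{lem:col}
We have
$$
\sum_jg_j\widehat\gamma_i'\widehat v_j-\theta_i'g=z_i'V'g+\sum_jg_j\alpha_j'U'\xi^j+o_P(\omega).
$$
\end{lemma}

\begin{proof}
Let $\widehat U=\widehat\Gamma D^{-1}=U+ZD^{-1}$, with rows $\widehat u_k$. By Lemma \ref{lem:row}, $\|\widehat U-U\|=O_P(\sqrt{nJ}/\psi)=o_P(1)$ and $\|\widehat u_i-u_i\|=O_P(\sqrt J/\psi)$. Hence every $\widehat U'W^j\widehat U$ has eigenvalues in $[c,C]$. Define
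$$
\widehat\alpha_j=(\widehat U'W^j\widehat U)^{-1}\widehat u_i,\qquad
\ell_j=\widehat U\widehat\alpha_j-U\alpha_j=U(\widehat\alpha_j-\alpha_j)+ZD^{-1}\widehat\alpha_j .
$$
We have $\|\widehat\alpha_j-\alpha_j\|\le C(\|\widehat U-U\|\|u_i\|+\|\widehat u_i-u_i\|)$, and therefore
\begin{equation}\label{eq:alpha}
\max_j\|\widehat\alpha_j\|=O_P(\sqrt{J/n}),\qquad\max_j\big(\|\widehat\alpha_j-\alpha_j\|+\|\ell_j\|\big)=O_P(J/\psi).
\end{equation}
The vector $\widehat\Gamma(\widehat\Gamma'W^j\widehat\Gamma)^{-1}\widehat\gamma_i$ in \eqref{eq:col} equals $\widehat U\widehat\alpha_j$. So the remainder in the lemma is exactly $T_1+T_2+T_3$, where
\begin{gather*}
T_1=-\sum_jg_j\alpha_j'U'W^jZv_j,\qquad T_2=\sum_jg_j\ell_j'\xi^j,\\
T_3=\sum_jg_j\big(\widehat\alpha_j'\widehat U'W^jr^j-r_{ij}-\ell_j'W^jZv_j\big).
\end{gather*}

\emph{The term $T_1$.} Let $\Phi$ be the $\Fcal$-measurable matrix with columns $g_jW^jU\alpha_j$, so that $T_1=-\langle\Phi V,Z\rangle$. By \eqref{eq:row}, $T_1$ has conditional mean at most $\|\Phi V\|_F(\sum_k\|\beta_k\|^2)^{1/2}$ in absolute value, and conditional variance at most $C\|\Phi V\|_F^2$. Thus $T_1=o_P(\sqrt{q/J})\|\Phi V\|_F$.

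For dense $g$ we have $\|g\|\le Cp^{-1/2}\le C\omega$, so
$$\|\Phi V\|_F\le\|\Phi\|_F\le C\|g\|\|u_i\|=O_P(\omega\sqrt{J/n}).$$
For sparse $g$ we have $\|g\|_1\le C\|g\|$, so
$$\|\Phi V\|_F\le C\|g\|_1\|u_i\|\|V\|_{2,\infty}=O_P(\omega\sqrt{J/p}).$$
In both cases $T_1=o_P(\omega)$.

\emph{The term $T_2$.} We have
$$|\ell_j'\xi^j|\le\|\widehat\alpha_j-\alpha_j\|\|U'\xi^j\|+\psi^{-1}\|\widehat\alpha_j\|\|Z'\xi^j\|,$$
and $\E[\|U'\xi^j\|\,|\Fcal]\le C\sqrt J$. The terms of $Z'\xi^j=\sum_{k\in\Scal}\xi_{kj}z_k$ are independent given $\Fcal$. By \eqref{eq:row}, the $k$th term has mean $\sigma_{kj}^2$ times row $j$ of $K_k$, and second moment at most $C(\|K_k\|_F^2+\|\beta_k\|^2)$. Hence
$$\max_j\E[\|Z'\xi^j\|\,|\Fcal]=O_P(n\kappa+\sqrt{nJ}).$$
Sum over $j$ with the weights $|g_j|$, and use \eqref{eq:alpha}, Lemma \ref{lem:row}(i) and \eqref{eq:rates}:
$$
\sqrt p\,T_2=O_P\Big(\frac{J^{3/2}\sqrt p+\sqrt{pJ/n}\,(n\kappa+\sqrt{nJ})}\psi\Big)
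=O_P\Big(\frac{J^{3/2}\sqrt N}\psi+\frac{(JN)^{3/2}}{\psi^2}\Big)=o_P(1).
$$

\emph{The term $T_3$.} By Cauchy--Schwarz, \eqref{eq:alpha} and $\|Z\|_F=O_P(\sqrt{nJ})$,
$$\sqrt p\,T_3=O_P\big(\sqrt{Jp}\,r+J^2\sqrt n/\psi\big)=o_P(1).$$
Since $\omega\ge cp^{-1/2}$, the proof is complete.
\end{proof}

\subsection{Asymptotic normality of $\widehat\theta_i'g$}

\begin{proof}[Proof of Theorem \ref{thm}]
Lemmas \ref{lem:use}(i) and \ref{lem:row} give $\|K_i-V\bar B^{-1}\|=o_P(1)$ and $\|\beta_i\|=o_P(1)$. Computing a variance given $\Fcal$, we obtain
$$z_i'V'g=\xi_i'V\bar B^{-1}V'g+o_P(\omega).$$
The other leading term in Lemma \ref{lem:col} is $\sum_j\sum_{k\in\Scal}g_j\,u_i'G_{j,\Scal}^{-1}u_k\,\xi_{kj}$. In it, replace $G_{j,\Scal}^{-1}$ by $2G_j^{-1}$ and delete the terms with $k=i$. The change is centered, with conditional variance $o_P(1)\|g\|^2\|u_i\|^2=o_P(\omega^2)$. All of this applies equally when $\Ical$ and $\Ical^c$ are interchanged. Averaging the two expansions gives
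\begin{equation}\label{eq:lin}
\widehat\theta_i'g-\theta_i'g=\sum_{k,j}\lambda_{kj}\xi_{kj}+o_P(\omega),\qquad
\lambda_{kj}=\begin{cases}g_j\,u_i'G_j^{-1}u_k,&k\ne i,\\ v_j'\bar B^{-1}V'g,&k=i.\end{cases}
\end{equation}

Now condition on $(\Theta,X)$, and put $s^2=s_{np,1}^2+s_{np,2}^2$. Since $\gamma_i'L_j^{-1}\gamma_k=u_i'G_j^{-1}u_k$, the sum in \eqref{eq:lin} has variance
$$s^2-\sum_j\sigma_{ij}^2g_j^2(u_i'G_j^{-1}u_i)^2=s^2-o_P(\omega^2).$$
Either alternative in Assumption \ref{a:noise} gives $\sigma_{kj}^2\ge cw_{kj}^2$. For a unit vector $a\in\mathbb R^J$ we have $\sum_k(u_k'a)^2=1$, so by Cauchy--Schwarz
$$\sum_k\sigma_{kj}^2(u_k'a)^2\ge c\Big(\sum_kw_{kj}(u_k'a)^2\Big)^2=c(a'G_ja)^2\ge c .$$
In the same way, $\sum_j\sigma_{ij}^2(v_j'a)^2\ge c$. Hence $s_{np,1}^2\ge c\|g\|^2\|u_i\|^2$ and $s_{np,2}^2\ge c\|V'g\|^2$, so $s^2\ge c\omega^2$.

Finally, $\sum_{k,j}\lambda_{kj}^2\le C\omega^2$ and $\max_{k,j}|\lambda_{kj}|\le C\omega(\|U\|_{2,\infty}+\|V\|_{2,\infty})=o_P(\omega)$. Therefore
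$$s^{-4}\sum_{k,j}\lambda_{kj}^4\,\E[\xi_{kj}^4|\Theta,X]=o_P(1).$$
By Lyapunov's theorem, the conditional distribution function of $s^{-1}\sum_{k,j}\lambda_{kj}\xi_{kj}$ converges in probability to the standard normal one at every point. Bounded convergence removes the conditioning, and \eqref{eq:lin} with $s\ge c\omega$ completes the proof.
\end{proof}

\end{document}
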